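\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\newcommand{\m}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rS}{\mathrm{S}}

\title{Exchanging the root and the mark in oriented planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the growth identities of Bettinelli, Fusy and Louf for bipolar oriented planar maps and Schnyder woods, and of the bijection on which they rest.

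These identities involve prefactors $1-2/j$ and $1-3/j$, which were obtained by averaging over the orbits of rerooting operators. We get them from an involution that exchanges the root with the mark. They then appear as the proportion of lateral corners in a face of degree~$j$, and the proportion of incoming edges at a vertex of degree~$j$.
\end{abstract}

\section{Introduction}

\subsection{Growth bijections and their prefactors}

When consecutive terms of a counting sequence have a simple ratio, one hopes to explain it by a \emph{growth bijection}, that is, a small surgery turning marked objects of one size into marked objects of the next. The model is R\'emy's procedure for binary trees~\cite{Rem85}. For planar maps, surgeries that slit a map along a path and sew it back with a shift were developed by Bettinelli~\cite{Bet14,Bet20} and Louf~\cite{Lou19}.

Bettinelli, Fusy and Louf~\cite{BFL26} brought this method to three families of oriented maps. There, the surgery applies only to certain edges, called boundary-reaching, and the main work is to count them. We do this by rerooting the map at the marked edge. The external face becomes an ordinary face, and being boundary-reaching becomes a property of one of its corners.

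\subsection{Families of oriented maps}

\paragraph{Bipolar oriented maps.}
A \emph{bipolar oriented map} is a planar map with an acyclic orientation having a single source~$\rS$ and a single sink~$\rN$, the \emph{poles}, and a distinguished \emph{root edge} from~$\rS$ to~$\rN$. The one-edge map plays no role and is excluded. The face on the left of the root edge is \emph{external}, as are the vertices and edges incident to it. All other faces, vertices and edges are \emph{internal}. The map is a \emph{quasi-triangulation} if its internal faces are triangles. An edge~$e$ goes from its tail~$e^-$ to its head~$e^+$, and paths always follow the orientation.

\paragraph{Local rules.}
A corner is \emph{lateral} if exactly one of its two edges points to its vertex, and \emph{extremal} otherwise. We use the following classical fact~\cite{FOR95}.
\begin{itemize}
\item[(R)] Each non-pole vertex has exactly two lateral corners, and each face, the external one included, has exactly two extremal corners.
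\end{itemize}
Indeed, there are at least two in each case (by acyclicity for faces), and by Euler's formula this already accounts for all the corners.

Thus the incoming edges at a non-pole vertex are consecutive, and so are the outgoing ones; each group has a \emph{rightmost} edge. An internal face is bounded by two paths, its left and right sides, whose lengths are its \emph{left} and \emph{right lengths}. The external face is bounded by the root edge and a path from~$\rS$ to~$\rN$, the \emph{right boundary}. Edges not on the right boundary are called \emph{right-internal}.

\paragraph{Schnyder woods.}
Let~$\bt$ be a simple triangulation with external vertices $\rho_1,\rho_2,\rho_3$ in clockwise order; indices are taken modulo~$3$. A \emph{Schnyder wood}~\cite{Sch89} splits the internal edges into trees $\bt_1,\bt_2,\bt_3$, where~$\bt_i$ has \emph{color}~$i$, spans~$\rho_i$ and the internal vertices, and is directed toward~$\rho_i$. Clockwise around each internal vertex, the edges must come in the order
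\begin{equation}\label{rule}
\text{out}_1,\quad \text{in}_3,\quad \text{out}_2,\quad \text{in}_1,\quad \text{out}_3,\quad \text{in}_2,
\end{equation}
where $\text{out}_i$ is the outgoing edge of color~$i$ and $\text{in}_i$ is the possibly empty group of incoming edges of color~$i$. A \emph{3-orientation} orients the internal edges so that internal vertices have outdegree~$3$ and external ones have outdegree~$0$. We rely on two standard facts, both also used in~\cite{BFL26}.
\begin{itemize}
\item[(S1)] Delete~$\rho_1$, its edges and the edges of~$\bt_1$, reverse~$\bt_2$, and take the edge from~$\rho_2$ to~$\rho_3$ as the root. This is a bijection from Schnyder woods to bipolar oriented maps whose internal faces all have right length~$2$, and the degree of~$\rho_1$ becomes the external degree~\cite{FPS09,FFNO11}.
\item[(S2)] Forgetting the colors is a bijection from the Schnyder woods of~$\bt$ to its 3-orientations~\cite{FO01,Fel04}.
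\end{itemize}

\subsection{Enumeration}

\paragraph{Combinatorial identities.}
Among the bipolar oriented maps with~$k$ internal vertices and external degree~$j$, let $\cT_{k,j}$ be the set of quasi-triangulations, $\cB_{k,\ell,j}$ the set of maps with~$\ell$ internal faces, and $\cS_{k,j}$ the set of maps whose internal faces all have right length~$2$. Their cardinalities are denoted by $T_{k,j}$, $B_{k,\ell,j}$ and $S_{k,j}$. By~(S1), the last one counts Schnyder woods on $k+j+1$ vertices in which~$\rho_1$ has degree~$j$. We prove the following.\footnote{Statement numbers in~\cite{BFL26} refer to the arXiv version.}

\begin{thm}[{\cite[Propositions~1--3]{BFL26}}]\label{main}
For $k\ge1$ and $\ell\ge1$,
\begin{align*}
k\,T_{k,j}&=\Big(1-\frac2{j+1}\Big)(3k+2j-4)\,T_{k-1,j+1} &&(j\ge2),\\
k\,B_{k,\ell,j}&=\Big(1-\frac2{j+1}\Big)(k+\ell-2)\,B_{k-1,\ell,j+1} &&(j\ge2),\\
k\,S_{k,j}&=\Big(1-\frac3{j+1}\Big)(2k+j-3)\,S_{k-1,j+1} &&(j\ge3).
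\end{align*}
Once multiplied by $j+1$, each identity is realized by an explicit bijection.
\end{thm}

\paragraph{Bijective interpretation.}
In each family we call some edges \emph{admissible} and fix an integer~$\lambda$:
\begin{center}
\begin{tabular}{llcc}
family & admissible edges & their number & $\lambda$\\ \hline
$\cT_{k,j}$ & all & $3k+2j-3$ & $2$\\
$\cB_{k,\ell,j}$ & internal & $k+\ell-1$ & $2$\\
$\cS_{k,j}$ & right-internal & $2k+j-2$ & $3$
\end{tabular}
\end{center}
The third column comes from Euler's formula: a map with~$\ell$ internal faces has $k+j+\ell-1$ edges, and this number also equals $(3\ell+j)/2$ in the first family and $2\ell+1$ in the third. So each identity compares maps having a marked internal vertex with a proportion $1-\lambda/(j+1)$ of the maps having a marked admissible edge.

\paragraph{Earlier proofs.}
As numerical statements, the identities follow from product formulas. These are obtained by the kernel method~\cite{BMo11}, or by encoding the maps as tableaux or nonintersecting paths and applying a hook formula or evaluating a determinant~\cite{BB09,FPS09,KMSW19}. The direct proof of~\cite{BFL26} combines a slit-slide-sew bijection with two homomesy lemmas. For each lemma, one follows a separating path along the orbits of a rerooting operator, computes an average at the boundary, and propagates it inward.

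We keep their bijection, in a form that shortens its verification. The orbits, separating paths, boundary computations and propagation are all replaced by the exchange of the root and the mark. For the first two identities, the resulting proof uses no outside result.

The exchange has the following antecedents. A bijection between the bipolar orientations for two choices of root edge is due to de Fraysseix, Ossona de Mendez and Rosenstiehl~\cite{FOR95}, and the reversal of Section~\ref{secbip} should be regarded as a form of it. What we add is its effect on boundary-reaching edges. The exchange of Section~\ref{secsch} extends to arbitrary pairs of faces the rerooting given in~\cite{BFL26} for adjacent faces. It uses Schnyder's corner labels~\cite{Sch89} and branches of the dual trees (see~\cite{Fel04}), and was suggested by the description of these trees as flow lines~\cite{LSW}.

\subsection{Organization of the paper}

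Section~\ref{secsss} proves the slit-slide-sew theorem of~\cite{BFL26}. Section~\ref{secbr} counts the boundary-reaching edges and completes the proof of Theorem~\ref{main}. Section~\ref{secconc} lists some consequences.

\section{Slit-slide-sew bijection as a shift}\label{secsss}

\paragraph{Paths and bundles.}
Fix an edge~$e$ of a bipolar oriented map~$\m$. Starting from $u_0=e^+$ and always taking the rightmost outgoing edge, we obtain the \emph{rightmost path} $u_0,u_1,\dots,u_p=\rN$. We denote its edges by $e_1,\dots,e_p$ and set $e_0=e$. Let~$u_q$ be its first external vertex; from there on, it follows the right boundary. The \emph{external index} is $p-q$, and~$e$ is \emph{boundary-reaching} if this index is positive.

The \emph{bundle}~$E_i$ is the sequence of edges attached to~$u_i$ on the right of the path $(e_0,\dots,e_p)$. At~$\rN$, this means between~$e_p$ and the external corner. All the edges of~$E_i$ point to~$u_i$, since the path is rightmost.

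\begin{lem}\label{bundles}
\begin{enumerate}[label=(\roman*)]
\item No path starting from one of the~$u_i$ uses an edge of a bundle.
\item The edge~$e$ is right-internal if and only if some bundle is nonempty. In this case, the last nonempty bundle is~$E_q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend $(e_0,\dots,e_p)$ backward to a path~$\pi$ from~$\rS$ to~$\rN$. It cuts the map in two, and the bundles are on its right. To use one of their edges, a path from~$u_i$ must leave~$\pi$ on the right. It cannot do so at any of $u_0,\dots,u_p$, and by acyclicity it cannot visit an earlier vertex of~$\pi$.

(ii) If~$e_i$ is on the right boundary, then~$E_i$ is empty. This covers all $i>q$, and all~$i$ when~$e$ is not right-internal. When~$e$ is right-internal, $e_q$ is not on the right boundary, so the right boundary enters~$u_q$ by an edge of~$E_q$.
\end{proof}

\paragraph{The construction.}
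Let~$\cB^\bullet$ be the set of bipolar oriented maps with a marked internal vertex, and~$\cB^\partial$ the set of those with a marked right-internal boundary-reaching edge. We record a marked vertex by its rightmost incoming edge, so both sets consist of pairs $(\m,e)$. The \emph{marked face} is the one on the right of~$e$. By Lemma~\ref{bundles}(ii), among the pairs whose bundles are not all empty,
\[
\cB^\bullet \text{ is given by } E_0=\varnothing,\qquad \cB^\partial \text{ is given by } E_p=\varnothing .
\]
We define~$\Phi$ on~$\cB^\bullet$ by sliding the heads of each bundle one step back along the path, and~$\Psi$ on~$\cB^\partial$ by sliding them one step forward:
\[
(\varnothing,E_1,\dots,E_p)\ \underset{\Psi}{\overset{\Phi}{\rightleftarrows}}\ (E_1,\dots,E_p,\varnothing).
\]
These are the mappings of~\cite{BFL26}: when the map is slit along the path, the right lip carries the bundles and nothing else, so sliding it by one edge shifts them.

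\begin{thm}[{\cite[Theorem~6]{BFL26}}]\label{sss}
The mappings $\Phi\colon\cB^\bullet\to\cB^\partial$ and $\Psi\colon\cB^\partial\to\cB^\bullet$ are inverse bijections. Under~$\Phi$, the external index and the external degree go up by one, while the number of internal vertices and the left length of the marked face go down by one. The number of internal faces and all their other left and right lengths are unchanged.
\end{thm}

\begin{proof}
Either shift preserves planarity. It creates no source or sink, since no tail moves and each~$u_i$ keeps~$e_i$. A new directed cycle would use a bundle edge; following it from the head of that edge through the next bundle edge would give a path contradicting Lemma~\ref{bundles}(i). So the result is a bipolar oriented map. The rightmost path from~$e^+$ is the same as before and its bundles are the shifted ones. Hence~$\Phi$ and~$\Psi$ are inverse bijections, and~$\Phi$ decreases~$q$ by one.

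The nonempty bundles cut $(e_0,\dots,e_p)$ into runs. The first run is on the left side of the marked face, and the last one, possibly empty, is on the right boundary. The only effect of~$\Phi$ on face contours is to shorten the first run and lengthen the last by one edge. As the number of vertices is fixed, there is one internal vertex fewer.
\end{proof}

\paragraph{Specializations.}
In the three families, the theorem takes the following form.

\begin{corol}\label{special}
In each family, the maps with parameters $(k,j)$ and a marked internal vertex are in bijection with the maps with parameters $(k-1,j+1)$ and a marked admissible boundary-reaching edge.
\end{corol}

\begin{proof}
For~$\cS$, this is immediate since right lengths are preserved. For~$\cB$, note that the only right-internal edge that is not internal is the root, which is not boundary-reaching. For~$\cT$, the marked triangle becomes a face of degree~$2$, which we collapse to a marked edge. Conversely, we double the marked edge, mark the left copy, and apply~$\Psi$.
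\end{proof}

\section{Boundary-reaching probabilities}\label{secbr}

Fix one of the sets $\cT_{k,j}$, $\cB_{k,\ell,j}$, $\cS_{k,j}$. Let~$\cP$ be the set of pairs $(\m,e)$ with~$\m$ in this set and~$e$ admissible, and let $\cP^\partial\subseteq\cP$ consist of those where~$e$ is boundary-reaching.

\begin{prop}\label{cyclic}
There is an explicit permutation~$\omega$ of~$\cP$ such that $\omega^j$ is the identity and, for every $\bp\in\cP$, exactly $j-\lambda$ indices $i\in\{1,\dots,j\}$ satisfy $\omega^i\bp\in\cP^\partial$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Send $(h,\bp)\in\{1,\dots,j-\lambda\}\times\cP$ to $(i,\omega^i\bp)$, where~$i$ is the $h$-th of the indices given by Proposition~\ref{cyclic}. This is a bijection onto $\{1,\dots,j\}\times\cP^\partial$, so that
\[
|\cP^\partial|=\Big(1-\frac\lambda j\Big)\,|\cP| ,
\]
which is \cite[Proposition~9]{BFL26}. Take this bijection with parameters $(k-1,j+1)$ and compose it with that of Corollary~\ref{special}.
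\end{proof}

It remains to prove Proposition~\ref{cyclic}.

\subsection{Exchange for bipolar oriented maps}\label{secbip}

Let~$\m$ be a bipolar oriented map with root edge~$r$ and external face~$F$, and let~$e$ be any edge. Let~$D$ be the set of vertices from which~$e^-$ can be reached, and~$U$ the set of vertices that can be reached from~$e^+$; in particular $e^-\in D$ and $e^+\in U$. The \emph{exchange} has two steps.
\begin{description}
\item[A. Reversing.] Reverse every edge having both ends in~$D$ or both ends in~$U$.
\item[B. Output.] Take~$e$ as the root edge and~$r$ as the marked edge. Call the result $(\m^*,r)$.
\end{description}

\begin{lem}\label{exbip}
The exchange is an involution on bipolar oriented maps with a marked edge. The edge~$e$ is boundary-reaching in~$\m$ if and only if the corner of~$F$ at the head of~$r$ is lateral in~$\m^*$.
\end{lem}

\begin{proof}
The sets~$D$ and~$U$ are disjoint by acyclicity, with $\rS\in D$ and $\rN\in U$, so neither~$e$ nor~$r$ is reversed. In both orientations, no edge enters~$D$ from outside and no edge leaves~$U$. A directed cycle of~$\m^*$ would therefore lie in~$D$, in~$U$, or outside both, and would give a directed cycle of~$\m$. So~$\m^*$ is acyclic.

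In~$\m$, each vertex of~$D$ is on a path from~$\rS$ to~$e^-$ inside~$D$, and each vertex of~$U$ is on a path from~$e^+$ to~$\rN$ inside~$U$. Reversing these paths and joining them by~$r$, we see that in~$\m^*$ each vertex of $D\cup U$ is on a path from~$e^-$ to~$e^+$. Nothing changes at the other vertices. Hence~$e^-$ is the only source of~$\m^*$ and~$e^+$ its only sink. Moreover, in~$\m^*$, the vertices from which~$r^-$ can be reached are those of~$D$, and the vertices that can be reached from~$r^+$ are those of~$U$. A second exchange thus restores $(\m,e)$.

The corner in the statement lies between~$r$ and the last edge~$r'$ of the right boundary. It becomes lateral exactly when~$r'$ is reversed, that is, when some path from~$e^+$ uses~$r'$. Being the rightmost edge at~$\rN$, the edge~$r'$ is either~$e_p$ or a member of~$E_p$. By Lemma~\ref{bundles}(i), a path from~$e^+$ uses it if and only if the rightmost path does, which means that~$e$ is boundary-reaching.
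\end{proof}

\begin{proof}[Proof of Proposition~\ref{cyclic} for $\cT_{k,j}$ and $\cB_{k,\ell,j}$]
Walk around~$F$, keeping it on the left. Let $r=r_0,r_1,\dots,r_j=r$ be the edges met, and~$c_i$ the corner following~$r_i$. To define $\omega^i(\m,e)$, mark~$r_i$ instead of~$r$ in~$\m^*$, reverse all the edges if~$r_i$ has~$F$ on its right, and exchange again.

The result has the same underlying map, external face~$F$ and marked edge~$e$, so it belongs to~$\cP$. Since the exchange is an involution, $\omega^i$ is indeed the $i$-th iterate of $\omega=\omega^1$, and~$\omega^j$ is the identity. By Lemma~\ref{exbip}, $\omega^i(\m,e)\in\cP^\partial$ if and only if~$c_i$ is lateral in~$\m^*$. By~(R), the face~$F$ has exactly $j-2$ lateral corners in~$\m^*$.
\end{proof}

\subsection{Exchange for Schnyder woods}\label{secsch}

\paragraph{Labels.}
Consider a Schnyder wood with external face~$\Delta$, and the map~$\m$ given by~(S1). At an internal vertex, give the label~$i$ to the corners between $\text{out}_{i+1}$ and $\text{out}_{i-1}$ on the side of $\text{in}_i$. Also give the label~$i$ to the internal corners at~$\rho_i$. By~\eqref{rule}:
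\begin{itemize}
\item[(L)] An edge of color~$i$ has the label~$i$ on both sides of its head. At its tail, it has $i+1$ on its left and $i-1$ on its right.
\end{itemize}
So the labels read $1,2,3$ clockwise around each internal face. We call \emph{side~$i$} of the face the side opposite to its corner~$i$. It either has color $i\pm1$ or is the external edge $\rho_{i+1}\rho_{i-1}$.

In particular, side~$1$, directed from corner~$2$ to corner~$3$, is an edge of~$\m$ having the face on its right. By~(L), every edge of~$\m$ arises in this way. The faces at~$\rho_1$ make up the external face of~$\m$. Hence marking a right-internal edge~$e$ of~$\m$ amounts to marking a face~$f$ of~$\bt$ not incident to~$\rho_1$.

\paragraph{Rays and strips.}
Let~$\bx$ be a 3-orientation with external face~$\Delta$, and~$f$ any other face. The following objects are defined without colors; see Figure~\ref{fig}.
\begin{itemize}
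\item A \emph{ray} starts from each vertex of~$f$. Until it is on~$\Delta$, it takes the middle one of the three outgoing edges, as seen from~$f$ at the first step and from the edge of arrival afterward.
\item A \emph{strip} $(s_0,s_1,\dots)$ starts from each side~$s_0$ of $f_0=f$. Until~$s_t$ is a side of~$\Delta$, it crosses~$s_t$ from~$f_t$ into a face~$f_{t+1}$, and~$s_{t+1}$ is the other side of~$f_{t+1}$ containing the head of~$s_t$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw (90:2.6)--(-30:2.6)--(210:2.6)--cycle;
\draw[fill=black!10] (90:.65)--(-30:.65)--(210:.65)--cycle;
\draw[very thick,->] (90:.65)--(90:2.55);
\draw[very thick,->] (-30:.65)--(-30:2.55);
\draw[very thick,->] (210:.65)--(210:2.55);
\node at (0,0) {$f$};
\node at (90:2.85) {$\rho_1$}; \node at (-30:2.9) {$\rho_2$}; \node at (210:2.9) {$\rho_3$};
\node at (-90:.85) {$Q_1$}; \node at (150:.85) {$Q_2$}; \node at (30:.85) {$Q_3$};
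\node at (30:1.9) {$\Delta$};
\begin{scope}[shift={(4.8,1.1)},xscale=1.5,yscale=1.2]
\draw[gray] (0,0)--(2,0) (0,1)--(2,1);
\draw[thick,->] (0,0)--(0,.95); \draw[thick,->] (0,1)--(.93,.07);
\draw[thick,->] (1,1)--(1,.1); \draw[thick,->] (1,0)--(1.95,.95);
\draw[thick,dashed] (2,0)--(2,1);
\node[left] at (0,.5) {$s_0$}; \node[right] at (2,.5) {$s_4$}; \node at (2.8,.5) {$\bx$};
\end{scope}
\begin{scope}[shift={(4.8,-1.1)},xscale=1.5,yscale=1.2]
\draw[gray] (0,0)--(2,0) (0,1)--(2,1);
\draw[thick,dashed] (0,0)--(0,1); \draw[thick,->] (1,0)--(.05,.95);
\draw[thick,->] (1,1)--(1,.1); \draw[thick,->] (2,1)--(1.07,.07);
\draw[thick,->] (2,0)--(2,.95);
\node[left] at (0,.5) {$s_0$}; \node[right] at (2,.5) {$s_4$}; \node at (2.8,.5) {$\bx^*$};
\end{scope}
\end{tikzpicture}
\caption{\textbf{Left.} The three rays and the three regions. \textbf{Right.} A strip before and after the exchange. The dashed edge is unoriented.}
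\label{fig}
\end{figure}

\begin{lem}\label{tracks}
The rays are three disjoint paths from~$f$ to~$\Delta$. They cut the annulus between these faces into three regions, each having one side on~$f$ and one on~$\Delta$ (a region is a single edge when these sides coincide). In each region, the strip goes from the first side to the second without crossing a ray or repeating a face.
\end{lem}

\begin{proof}
Color~$\bx$ using~(S2), and let~$v_i$ be the vertex at corner~$i$ of~$f$. By~\eqref{rule}, the ray from~$v_i$ is the path~$P_i$ of~$\bt_i$ from~$v_i$ to~$\rho_i$. The reverse of~$P_2$, side~$1$ of~$f$, and~$P_3$ together form a path of the acyclic map~$\m$, so~$P_2$ and~$P_3$ are disjoint. The other pairs follow by shifting the colors. The region~$Q_i$ between~$P_{i+1}$ and~$P_{i-1}$ is on the right of the former and on the left of the latter.

Consider the strip starting from side~$i$ of~$f$. If~$s_t$ is internal and is side~$i$ of~$f_t$, then it has color $i\pm1$ and, by~(L), its tail has label~$i$ in~$f_{t+1}$. So~$s_{t+1}$ is side~$i$ of~$f_{t+1}$, and by induction this holds all along the strip. By~(L) again, edges of color $i+1$ are crossed from left to right and edges of color $i-1$ from right to left. The strip therefore cannot leave~$Q_i$ through a ray.

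The strip never turns back and never crosses the connected spanning subgraph formed by~$\bt_i$ and the sides of~$\Delta$. So it repeats no face, $f$ included, and must end at the side of~$Q_i$ on~$\Delta$.
\end{proof}

\paragraph{The exchange.}
In a strip $(s_0,\dots,s_n)$, let~$w_t$ be the common end of~$s_{t-1}$ and~$s_t$, which is the head of~$s_{t-1}$. We exchange~$f$ and~$\Delta$ as follows.
\begin{description}
\item[A. Reversing.] Reverse the three rays. In each strip, direct~$s_t$ toward~$w_t$ for $1\le t\le n$, and leave~$s_0$ unoriented.
\item[B. Output.] Take~$f$ as the external face and~$\Delta$ as the marked face. Call the result $(\bx^*,\Delta)$.
\end{description}

\begin{lem}\label{exsch}
The exchange is an involution on 3-orientations with a marked internal face. If~$f$ corresponds to a right-internal edge~$e$ of~$\m$, then~$e$ is boundary-reaching if and only if the edge $\rho_3\rho_1$ points to~$\rho_1$ in~$\bx^*$.
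\end{lem}

\begin{proof}
Assign to each region all its edges except those of the rays. In~$\bx$, each vertex of~$P_i$ other than~$\rho_i$ has one outgoing edge on~$P_i$ and one in each adjacent region, while~$\rho_i$ has none. Within a region, the exchange keeps the list of heads $w_1,\dots,w_n$, and replaces~$s_0$ with~$s_n$ among the oriented edges. So each end of~$s_0$ loses one outgoing edge there, each end of~$s_n$ gains one, and no other outdegree changes.

In~$\bx^*$, each vertex of~$P_i$ other than~$v_i$ thus has one outgoing edge on the reverse of~$P_i$ and one in each adjacent region, while~$v_i$ has none. This shows both that~$\bx^*$ is a 3-orientation with external face~$f$ and that its rays from~$\Delta$ are the reversed~$P_i$. Its strips from~$\Delta$ are the sequences $(s_n,\dots,s_0)$, since~$s_t$ now points to an end of~$s_{t-1}$. A second exchange therefore restores $(\bx,f)$.

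For the second claim, follow in~$\bx$ the strip from side~$2$ of~$f$. It ends with $s_n=\rho_3\rho_1$, and $n\ge1$ since~$\rho_1$ is not on~$f$. Let~$y_t$ be the vertex at corner~$3$ of~$f_t$, so that $y_0=e^+$ and $y_n=\rN$. For $t<n$, there are two cases by~(L).
\begin{itemize}
\item If~$s_t$ has color~$3$, it points to~$y_t$, and $y_{t+1}=y_t$.
\item If~$s_t$ has color~$1$, it is the edge $\text{out}_1$ of~$y_t$, and~$y_t$ is at corner~$2$ of~$f_{t+1}$. Side~$1$ of~$f_{t+1}$ is then an edge of~$\m$ from~$y_t$ to~$y_{t+1}$. It is next to $\text{out}_1$ around~$y_t$, so by~\eqref{rule} it is the rightmost outgoing edge of~$y_t$ in~$\m$.
\end{itemize}
Thus~$y_t$ runs along the rightmost path from~$e^+$, and the edges of color~$1$ in the strip are the edges $\text{out}_1$ of the vertices of this path other than~$\rN$. Such a vertex is external in~$\m$ exactly when its edge $\text{out}_1$ ends at~$\rho_1$. So~$e$ is boundary-reaching if and only if some~$w_t$ is~$\rho_1$. As all internal edges at~$\rho_1$ point to it, this is equivalent to $w_n=\rho_1$. Finally, $w_n$ is the head of $\rho_3\rho_1$ in~$\bx^*$.
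\end{proof}

\begin{proof}[Proof of Proposition~\ref{cyclic} for $\cS_{k,j}$]
By~(S1) and~(S2), an element of~$\cP$ is a pair $(\bx,f)$ together with an external vertex~$\rho_1$ of degree~$j$ that is not on~$f$. To define~$\omega^i$, exchange, move the mark from~$\Delta$ to the $i$-th next face around~$\rho_1$, and exchange again, keeping the same vertex as~$\rho_1$. As before, this is the $i$-th iterate of a permutation~$\omega$ of~$\cP$, and~$\omega^j$ is the identity.

As the mark turns around~$\rho_1$, the side playing the role of $\rho_3\rho_1$ runs through the~$j$ edges at~$\rho_1$. Since~$\rho_1$ is an internal vertex of~$\bx^*$, exactly $j-3$ of them point to it. We conclude by Lemma~\ref{exsch}.
\end{proof}

\section{Concluding remarks}\label{secconc}

\paragraph{Counting formulas.}
Iterating Theorem~\ref{main} leads to $k=0$, where the maps are dissections of a polygon, counted by Catalan and Narayana numbers. This gives the product formulas for the three families, as in \cite[Section~4]{BFL26}.

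\paragraph{Fixed maps.}
The permutation~$\omega$ changes neither the underlying map nor the marked edge (for Schnyder woods, neither the triangulation nor the marked face). The proportion $1-\lambda/j$ therefore holds for each fixed map and mark, with the root ranging over its~$j$ positions. This corresponds to \cite[Corollaries~11 and~13]{BFL26}. The homomesy lemmas of that paper concern different operators, and are neither used nor reproved here.

\paragraph{Random generation.}
It is pointed out in \cite[Section~5.3]{BFL26} that an effective correspondence between admissible and boundary-reaching edges would remove the rejection step from the samplers given there. The exchange provides one. Starting from a uniform element of~$\cP$, exchange, move the mark to a uniformly chosen position among the $j-\lambda$ favorable ones, and exchange back as in the definition of~$\omega$. This yields a uniform element of~$\cP^\partial$ in linear time.

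\end{document}
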